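# Multi-tap interleaving for chaotic noise generation with high-order suppression of analog errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interleaving raises the throughput of a chaotic source while conserving its density and power spectrum, but signal dependent circuit errors still reach the output statistics at first order. It is shown that this order can be raised at will, with a single shared nonlinear block and no discarded samples. Each of $P$ interleaved lanes feeds back its last $K$ samples through integer taps. Without errors, any $K$ samples per lane are independent and uniform, at all lags. With gain errors, memory distortion, crosstalk and incomplete settling of size $\delta$, any $r\le K$ samples per lane are within $\delta^{K+1-r}$ of independent uniform variables in total variation, up to a polylogarithmic factor. The exponent is optimal. Consequences for settling time and for FM-DCSK carriers are derived.

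## Introduction

Discrete time chaotic circuits are compact noise sources for spread spectrum communication and random number generation. Their speed is tied to their accuracy, since a shorter clock period leaves larger errors in the analog loop.

Callegari, Rovatti and Setti [1] doubled the output rate by letting two trajectories share one map circuit. Their register cancels signal independent errors. Taking the trajectories to be independent, they showed that interleaving conserves the probability density function (PDF) and the power spectrum. Signal dependent errors were left to the memory cells, and parasitic coupling was assessed by simulation.

Later pipelined generators [2–4] are faster and more robust, but each trajectory still follows a one-dimensional map. For suitable piecewise expanding maps, perturbation theory bounds the PDF error by $O(\delta\log(1/\delta))$ [5]. As shown below, a gain error $\delta$ does cost order $\delta$ in such a source.

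Here the one-dimensional map is replaced by a recurrence that suppresses these errors inside the loop. The proposal is supported by: *i.* exact independence at all lags in the ideal case; *ii.* an error bound of arbitrarily high order, valid from every initial state and with coupled lanes; and *iii.* a lower bound with the same exponent. To my knowledge, *ii.* is the first guarantee beyond first order for the raw output of a chaotic source under general errors of this kind. All results are analytical.

## Feedback loop options

Three routes to better statistics are available.

The first is to improve the map or the memory cells [1, 6]. Some maps are less sensitive than others, and Chebyshev maps have particularly few higher order correlations [7]. Still, each noiseless sample determines the next one in its lane, so even pairwise independence is impossible.

The second is post-processing. A linear code of minimum distance $d$ reduces a bias to its $d$-th power [8], and tight entropy bounds are known [9]. These results assume independent inputs and give up part of the rate. A fast interleaved circuit with crosstalk does not supply independent inputs.

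The third is to feed several samples back through a modulo operation. Such filters are known to produce uniform blocks of consecutive samples [10]. Related structures appear in chaotic delta–sigma modulators [11] and in analog cellular noise generators [12].

This paper takes the third route, with taps chosen so that trajectories are rescaled polynomials. Obtaining limited independence from polynomials is classical [13], and tolerating access to a few variables through such independence is the principle of masking [14]. The new result is the suppression of errors that act on every sample, recirculate, and are amplified by the chaos.

## Multi-tap interleaving

Fix $P\ge1$ and $K\ge2$, and let $D=PK$. A *lane* is a residue class of times modulo $P$. With $z$ the unit delay, define the taps by

$$
(1-2z^P)^K=\sum_{j=0}^Kc_jz^{jP},\qquad c_j=\binom Kj(-2)^j .
$$

Write $\{y\}$ for the fractional part, or *fold*, of $y$. Starting from $x_{1-D},\dots,x_0\in[0,1)$, the source produces one sample per time slot:

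$$
x_n=\Big\{-\sum_{j=1}^Kc_jx_{n-jP}+\sum_{m<n}e_{n,m}(x_m)+b_n+\xi_n\Big\}.\tag{1}
$$

The thermal noise terms $\xi_n$ are independent $\mathcal N(0,\sigma^2)$ variables. The offsets $b_n$ and the initial values are arbitrary and independent of the noise. The errors are arbitrary functions on $[0,1]$ with

$$
|e_{n,m}(x)-e_{n,m}(x')|\le\delta|x-x'|.\tag{2}
$$

They may vary in time, connect different lanes and have unlimited memory. They need not agree at $0$ and $1$, so the perturbed dynamics is generally discontinuous. The model includes tap mismatch, nonlinear sample-and-hold errors and additive crosstalk. Incomplete settling is reduced to it in the application example.

Let $g(n)=\lceil n/P\rceil$ and $w_n=2^{g(n)}$. The real solutions of $\sum_jc_jV_{n-jP}=0$ are

$$
V_n=w_n\,q(g(n)),\qquad \deg q<K,\tag{3}
$$

with a separate polynomial $q$ for each lane. By interpolation, a solution can take prescribed values at any $K$ times in each lane.

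Suppose that the errors vanish and the initial state is uniform on $[0,1)^D$, independently of the offsets. Take at most $K$ samples per lane, and condition on the noise and offsets. Modulo one and up to constants, these samples are linearly independent integer forms in the initial state. Every nontrivial Fourier coefficient of their joint law therefore vanishes. Hence **any $K$ samples per lane are exactly independent and uniform**. In particular, all joint moments up to order $K$ equal those of ideal noise.

For a set $O$ of times, let $x_O=(x_n)_{n\in O}$. Let $\operatorname{dist}(x_O)$ be the total variation distance of its law from the uniform law on $[0,1)^O$.

**Theorem 1.** *There is a constant $C$, depending only on $P$ and $K$, with the following property. Let $0<\delta,\sigma\le1/2$, $\Lambda=\log_2\frac1{\delta\sigma}$ and $1\le r\le K$. If $O$ has at most $r$ times in each lane and $\min O\ge C\Lambda$, then*

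$$
\operatorname{dist}(x_O)\le\delta^{K+1-r}\Lambda^C.\tag{4}
$$

The bound is uniform in the lags. The noise enters only through a logarithm, so it may be far weaker than the errors.

## Error suppression

Put $d=K+1-r$. The proof shows that each unobserved sample can contribute a factor $\delta$, and that interpolation always provides $d$ distinct such samples. Multiplying the factors requires a bound on their joint density.

### Conventions and interpolation

First consider a window of times $1,\dots,N$, with $N\ge\Lambda$. Condition on the offsets and on everything before the window, and absorb the contribution of earlier samples into $b\in\mathbb R^N$.

Constants depend only on $P$ and $K$. The notation $X\lesssim Y$ means $X\le N^CY$. The aim is $\operatorname{dist}(x_O)\lesssim\delta^d$. We may assume $\delta\le N^{-A}$ for a large constant $A$, because otherwise this is trivial.

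Two elementary facts will be used. Lagrange basis polynomials with at most $K$ integer nodes in $[1-K,N]$ are $\lesssim1$ in modulus on that interval. Also,

$$
(1-2z^P)^{-K}=\sum_{i\ge0}2^i\binom{i+K-1}{K-1}z^{iP}.\tag{5}
$$

For $1-D\le m\le N$, let $v_m\in\mathbb Z^N$ have entry $c_j$ at position $m+jP$ whenever that position lies in the window, and zeros elsewhere. Let $\mathbf 1_n$ be the $n$-th unit vector.

**Lemma 1.** *If $E\subset\{1-D,\dots,N\}$ has at most $K$ times per lane, then for every $1\le n\le N$,*

$$
w_n\mathbf 1_n=\sum_{m\notin E}\alpha_mw_mv_m,\qquad|\alpha_m|\lesssim1 .
$$

*Proof.* By (5), the identity without the restriction $m\notin E$ holds with $\alpha_{n+iP}=\binom{i+K-1}{K-1}$ for $i\ge0$ and all other coefficients zero. By (3), it survives subtracting from $\alpha_m$, on the lane of $n$, any polynomial in $g(m)$ of degree below $K$. Subtract the one that interpolates $\alpha_m$ at the times of $E$ in that lane. ∎

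### Joint densities

Consider (1) with noise deviation $\sigma/2$. For $U\subset\{1,\dots,N\}$ with $|U|\le K$, let $H(U)$ be the supremum of the joint density of $x_U$, over all arguments and all offsets. Set $H(\emptyset)=1$. Given the past, each sample has a wrapped Gaussian density bounded by $2/\sigma$. Thus

$$
H(U)\le(2/\sigma)^K.\tag{6}
$$

**Lemma 2.** *There is a constant $C_1$ such that $H(U)\lesssim1$ whenever $\min U\ge C_1\Lambda$.*

*Proof.* As in the method of Lasota and Yorke [15], expansion is weighed against the cuts made by the fold. Write $U=S\cup\{m\}$ with $m=\max U\notin S$, and suppose $m>D$.

*Coordinates.* Fix the noise after time $D$. The trajectory is then a function of $u=(x_1,\dots,x_D)$. The density $\rho$ of $u$ is a product of $D$ wrapped Gaussians, with Lipschitz constant $\lesssim\sigma^{-D-1}$ on the cube.

Extend the errors to $\mathbb R$, preserving (2). For integers $k=(k_n)_{D<n<m}$ and $k_m=0$, define $X_n^k(u)$ by (1), subtracting $k_n$ in place of folding. For $n\le D$, set $X_n^k=u_n$. The cells

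$$
Q_k=\{u:\ X_l^k(u)\in[0,1)\text{ for all }l<m\}
$$

partition the cube. On $Q_k$ we have $x_l=X_l^k$ for $l<m$, and $x_m=\{X_m^k\}$.

Write $X_n^k/w_n=\ell_n+R_n^k$, where $\ell_n$ is the linear form given by the homogeneous recurrence. By (3), $\|\ell_n\|\lesssim1$. Treat the errors as inputs to the filter (5), and use $w_l\le w_n$ for $l<n$. This gives

$$
\max_n\operatorname{Lip}R_n^k\lesssim\delta\big(1+\max_n\operatorname{Lip}R_n^k\big),
$$

so $\operatorname{Lip}R_n^k\lesssim\delta$.

Add times from $\{1,\dots,D\}$ to $U$ to obtain a set $B$ with exactly $K$ times per lane. By interpolation, $L=(\ell_n)_{n\in B}$ is invertible and $\|L^{-1}\|\lesssim1$. By the contraction principle, $\Psi_k=(X_n^k/w_n)_{n\in B}$ is a bi-Lipschitz bijection of $\mathbb R^D$. The measure

$$
d\lambda_k=\frac{|\det\Psi_k'(u)|}{|\det L|}\,du
$$

has density in $[1-\eta,1+\eta]$, where $\eta=N^{C_0}\delta$ for a large constant $C_0$. Let $\lambda$ equal $\lambda_k$ on $Q_k$.

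*Sliding.* Choose a solution $V$ of the form (3), supported on the lane of $m$ and normalized by $V_m=1$:

- (a) If $S$ meets this lane, take $q(y)\propto\prod_s(y-g(s))$, the product running over the times of $S$ in the lane.
- (b) Otherwise take $q(y)\propto y-g(m)+2$. This is allowed because $K\ge2$.

In both cases $V$ vanishes on $S$. For a positive integer $J$, let $\Phi_k$ be the map that acts in the coordinates $\Psi_k$ as translation by $(V_n/(Jw_n))_{n\in B}$. It preserves $\lambda_k$, fixes $X_S^k$ and increases $X_m^k$ by $1/J$.

The displacement $\Phi_k(u)-u$ has size $\lesssim1/(Jw_m)$. It differs from $(V_1,\dots,V_D)/J$ by $\lesssim\delta/(Jw_m)$. Hence $X_l^k$ changes by $V_l/J$, up to an error of at most $\eta w_l/(Jw_m)$. A point can therefore leave $Q_k$ only if $x_l\in E_l$ for some $l<m$ outside $S$. Here $E_l$ consists of end intervals of $[0,1)$, does not depend on $k$ or on the noise, and satisfies

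$$
|E_l|\le\big(|V_l|+2\eta w_l/w_m\big)/J .
$$

For a box $I\subset[0,1)^S$ and $0\le i<J$, put

$$
G_i=\{u:\ x_S\in I,\ i/J\le x_m<(i+1)/J\},\qquad a_i=\int_{G_i}\rho\,d\lambda .
$$

The points of $G_i$ that stay in their cells are mapped injectively into $G_{i+1}$, with indices modulo $J$. Thus $a_i-a_{i+1}$ is at most the mass that exits, plus $\lambda(G_i)$ times the largest change of $\rho$ under a slide. Sum these inequalities around the cycle, from $i$ to an index where $a$ is smallest. With $G=\bigcup_iG_i$,

$$
a_i\le\frac1J\int_G\rho\,d\lambda+\sum_{l<m,\ l\notin S}\int_{G\cap\{x_l\in E_l\}}\rho\,d\lambda+\frac{N^C\sigma^{-D-1}}{Jw_m}\lambda(G).
$$

Now average over the later noise. The mean Lebesgue measure of $G$ is at most $(2/\sigma)^K|I|$, by the argument for (6) with $u$ uniform. Since $I$, $J$ and $i$ are arbitrary, with $p=D+K+1$ we obtain

$$
H(U)\le(1+3\eta)\Big[H(S)+\sum_{l<m,\ l\notin S}\Big(|V_l|+2\eta\frac{w_l}{w_m}\Big)H(S\cup\{l\})\Big]+\frac{N^C\sigma^{-p}}{w_m}.\tag{7}
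$$

*Solving the recursion.* Let $\Delta(U)$ be the product of $|g(n)-g(n')|$ over the unordered pairs of distinct times of $U$ in a common lane. Then $1\le\Delta(U)\lesssim1$. With $\theta=5/6$, define

$$
\omega(U)=1+\sigma^{-p}\theta^{g(\min U)},\qquad h(U)=\frac{\Delta(U)H(U)}{\omega(U)},\qquad h_j=\max_{|U|=j}h(U),
$$

and set $\omega(\emptyset)=h_0=1$. We have $\omega(S)\le\omega(U)$, $\sigma^{-p}/w_m\le\omega(U)$ and

$$
\frac{\omega(S\cup\{l\})}{\omega(U)}\le\theta^{-\max(0,\ g(\min U)-g(l))}\le\frac{w_m}{w_l}.
$$

When (7) is written in terms of $h$, the term $|V_l|$ with $l=m-iP$ gives $h(S\cup\{l\})$ the coefficient

$$
\pi_i=|V_l|\,\frac{\Delta(U)}{\Delta(S\cup\{l\})}\,\frac{\omega(S\cup\{l\})}{\omega(U)} .
$$

In case (a), the first two factors multiply to $2^{-i}$. Some time $m-i_0P$ belongs to $S$, so $i_0$ is absent from the sum and $g(\min U)-g(l)\le i-i_0$. Therefore

$$
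\sum_i\pi_i\le\sum_{1\le i<i_0}2^{-i}+2^{-i_0}\sum_{i\ge1}(3/5)^i=1-2^{-i_0-1}<1 .
$$

In case (b), $\Delta$ is unchanged, and

$$
\sum_i\pi_i\le\sum_{i\ge1}(3/5)^i\,\frac{|i-2|}2=\frac{39}{40}<1 .
$$

For $|U|=j$ it follows that

$$
h(U)\le(1+3\eta)\max_{l<m,\ l\notin S}h(S\cup\{l\})+N^C(1+h_{j-1}+\eta h_j).
$$

Each use of this inequality lowers the sum of the times in the set. After at most $KN$ uses the set lies in $\{1,\dots,D\}$, where $h\lesssim1$ by (6). For $A$ large, $(1+3\eta)^{KN}\le2$ and the accumulated coefficient of $h_j$ is at most $1/2$. Since $h_j$ is finite, $h_j\lesssim1+h_{j-1}$.

Induction on $j\le K$ gives $H(U)\lesssim\omega(U)$. Finally, $\omega(U)\le2$ when $\min U\ge C_1\Lambda$. ∎

### One factor $\delta$ per unobserved sample

Let $O$ lie in the window, and let $\psi$ be a function on $[0,1)^O$ with $|\psi|\le1$ and zero integral. Define

$$
\gamma_m(x)=xv_m-e_m(x),
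$$

where the vector $e_m$ has entries $e_{n,m}$ for $n>m$ and zeros elsewhere. Equation (1) reads $\sum_{m=1}^N\gamma_m(x_m)\equiv b+\xi\pmod{\mathbb Z^N}$.

Let $\kappa$ be the $N$-dimensional wrapped Gaussian density of deviation $\sigma/2$. At that noise level, the mean of $\psi(x_O)$ is

$$
Z(b)=\int_{[0,1]^N}\psi(x_O)\,\kappa\Big(b-\sum_{m=1}^N\gamma_m(x_m)\Big)dx.\tag{8}
$$

For any smooth $\mathbb Z^N$-periodic function $W$, integrating the derivative of $W(b-\gamma_m(x))$ gives

$$
\begin{aligned}
v_m\cdot\nabla\int_0^1W(b-\gamma_m(x))\,dx={}&W(b+e_m(0))-W(b+e_m(1))\\
&+\int_0^1e_m'(x)\cdot\nabla W(b-\gamma_m(x))\,dx .
\end{aligned}
$$

The integer vector $v_m$ has dropped out of the boundary term by periodicity. Write that term as the integral of $\nabla W$ along the segment between its two arguments. The right-hand side becomes

$$
\sum_{n>m}\int\partial_nW(b-\gamma_m(x)+y)\,d\mu_{n,m}(x,y),\tag{9}
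$$

where the $\mu_{n,m}$ are signed measures on $[0,1]\times\mathbb R^N$ of total variation at most $2\delta$. They do not depend on $W$ or $b$.

Each unobserved sample enters (8) through a separate convolution. Hence (9) can be applied to every time in a set $S\subset\{1,\dots,N\}\setminus O$ with $|S|\le K$. Each operator $v_m\cdot\nabla$, $m\in S$, is then replaced by derivatives $\partial_n$, $n>m$, integrated against measures of size at most $2\delta$.

These derivatives act on the integral (8) with $x_S$ frozen and $b$ shifted. Without $\psi$, that integral is the joint density of $x_S$, which is continuous on the closed cube. Its modulus is therefore at most $H(S)$.

### Varying the noise level

Put $t_0=\sigma^2/(4w_N^2)$. For $t\ge t_0$, let $\zeta$ have independent centred Gaussian entries of variances

$$
s_n^2=\tfrac34\sigma^2+(t-t_0)w_n^2\ \ge\ \tfrac12\sigma^2+tw_n^2 .
$$

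Set $Y(t)=\mathbb E\,Z(b+\zeta)$. Then $Y(t_0)$ is the mean of $\psi(x_O)$ for the actual source. By the heat equation,

$$
Y^{(d)}(t)=\mathbb E\Big[\Big(\tfrac12\sum_nw_n^2\partial_n^2\Big)^dZ(b+\zeta)\Big].
$$

Each term of the expansion contains $2d$ operators $w_n\partial_n$. Rewrite $d$ of them in turn by Lemma 1, taking for $E$ the set $O$ together with the times already selected. This is allowed because $E$ has at most $r+d-1=K$ times per lane. The result is a sum of $\lesssim1$ terms, with coefficients $\lesssim1$, of the form

$$
\mathbb E\Big[\prod_{i=1}^d(w_{n_i}\partial_{n_i})\prod_{m\in S}(w_mv_m\cdot\nabla)\,Z(b+\zeta)\Big],\qquad|S|=d,\quad S\cap O=\emptyset.\tag{10}
$$

Apply (9) to the set $S_+$ of positive times in $S$. Then integrate by parts, moving all $2d$ derivatives onto the density of $\zeta$. Each $\partial_n$ costs at most $C/s_n$. So (10) is $\lesssim H(S_+)$ times the product of the following factors:

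| Operator | Factor |
|---|---|
| $w_n\partial_n$ | $t^{-1/2}$ |
| $w_mv_m\cdot\nabla$ with $m\ge1$ | $\delta\min(t^{-1/2},\,w_m/\sigma)$ |
| $w_mv_m\cdot\nabla$ with $m\le0$ | $\min(t^{-1/2},\,1/\sigma)$ |

If $\min S\ge C_1\Lambda$, Lemma 2 shows that (10) is $\lesssim\delta^dt^{-d}$.

Otherwise, use (6), the second entry of the minimum for the earliest time of $S$, and $t^{-1/2}$ for every other factor. Then (10) is $\lesssim2^{C_2\Lambda}t^{1/2-d}$, with $C_2=C_1+K+1$. This is at most $\delta^dt^{-d}$ when $t\le t_1:=4^{-(C_2+K)\Lambda}$. Thus

$$
|Y^{(d)}(t)|\lesssim\delta^dt^{-d}\qquad(t_0\le t\le t_1).\tag{11}
$$

Let $t_*=t_1/(2d)$. Assume $\min O\ge C_3\Lambda$, with $C_3\ge1$ so large that $t_0\le t_1/2$ and $t_*w_n^2\ge K\Lambda$ for all $n\in O$. The integral formula for a $d$-th finite difference and (11) give

$$
\Big|\sum_{i=0}^d(-1)^i\binom diY(t_0+it_*)\Big|
\lesssim\delta^d\int_{[0,t_*]^d}\frac{dy}{(t_0+y_1+\dots+y_d)^d}
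\le\delta^d\ln^d\Big(1+\frac{t_*}{t_0}\Big)\lesssim\delta^d .
$$

The last step uses $\ln(1/t_0)\le CN$.

For $i\ge1$, the noise variance at each observed time is at least $K\Lambda$. By its Fourier series, a wrapped Gaussian density of variance $\nu\ge1$ is within $2^{-\nu}$ of one. Each observed sample is then within $\delta^K$ of uniform given its past, so $|Y(t_0+it_*)|\le C\delta^K$.

It follows that $|Y(t_0)|\lesssim\delta^d$. Taking for $\psi$ the centred indicator of an arbitrary measurable set yields

$$
\operatorname{dist}(x_O)\le N^C\delta^d\qquad\text{for }O\subset[C_3\Lambda,N].\tag{12}
$$

### Arbitrary lags

Let $M=\lceil C_3\Lambda\rceil$. Split a general set $O$, with $\min O\ge M$, into clusters at every gap longer than $M$. There are at most $D$ clusters.

Give each cluster a window in which its first time has index $M$. This window starts after the previous cluster and has length at most $DM$. By (12), conditionally on everything before its window, the cluster is within $(DM)^C\delta^d$ of uniform. Adding these distances, and using $\Lambda\ge2$ to absorb constants, proves Theorem 1. ∎

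### Optimality

No other function of $K$ samples with the same ideal statistics achieves a larger exponent.

**Theorem 2.** *Let $x_n=\{f(x_{n-P},\dots,x_{n-KP})+\xi_n\}$, with $f$ measurable. Suppose any $K$ samples of a lane are independent and uniform. For each $1\le r\le K$ there is $c>0$, depending on $f$ and $\sigma$, with the following property. For every $n\ge1$ and $0<\delta\le1$, some $\delta$-Lipschitz errors in reading the arguments of $f$ at time $n$ give*

$$
\operatorname{dist}(x_n,x_{n-P},\dots,x_{n-(r-1)P})\ge c\,\delta^{K+1-r}.
$$

*Proof.* Let $\chi(y)=e^{2\pi\mathrm iy}$. Without errors, $x_n$ is uniform and independent of the first $r-1$ arguments of $f$. So the nonzero function $\chi\circ f$ is orthogonal to all functions of those arguments.

It therefore has a nonzero inner product $\beta$ with some product $\prod_j\phi_j(u_j)$ of factors $1$, $\cos2\pi ku_j$ or $\sin2\pi ku_j$, where $U=\{j\ge r:\phi_j\ne1\}$ is nonempty. Note that $|U|\le K+1-r$.

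For $S\subset U$, read each argument $j\in S$ through the inverse of $x\mapsto x+\frac\delta2\int_0^x\phi_j$. The reading error is $\delta$-Lipschitz, and the value read has density $1+\delta\phi_j/2$. Let $m_S$ be the resulting mean of $\chi(x_n)\prod_{j<r}\phi_j(x_{n-jP})$. Then

$$
\sum_{S\subset U}(-1)^{|U\setminus S|}m_S=e^{-2\pi^2\sigma^2}\beta\,(\delta/2)^{|U|}.
$$

Hence some $|m_S|$ is at least $2c\,\delta^{K+1-r}$. This statistic has modulus at most one and mean zero under the uniform law, which proves the claim. ∎

For the source (1), reading errors satisfy (2) up to the factor $\max_j|c_j|$. The exponent in (4) is therefore sharp for every $r$.

For one-dimensional lanes, a constant gain error already costs first order. Let $f$ preserve the uniform law and have a left limit at $1$, as the tent, tailed tent and Bernoulli maps do. Put $x'=\{f((1-\delta)x)+\xi\}$. For uniform $x$ and small $\delta$,

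$$
|\mathbb E\chi(x')|=\frac{e^{-2\pi^2\sigma^2}}{1-\delta}\Big|\int_{1-\delta}^1\chi(f(u))\,du\Big|\ge\tfrac12e^{-2\pi^2\sigma^2}\delta .
$$

A Markov step cannot increase total variation. So, for any law of $x$,

$$
\operatorname{dist}(x)+\operatorname{dist}(x')\ge\tfrac14e^{-2\pi^2\sigma^2}\delta.\tag{13}
$$

## Application example

Consider a source driving the frequency modulator of an FM-DCSK transmitter [16], with one sample per slot of duration $T$.

The first question is how short $T$ can be. Let $y$ be the input of the fold, so that $x=y-\lfloor y\rfloor$. A loop with linear settling errors obeys

$$
y=Fx+G\lfloor y\rfloor+b+\xi ,
$$

where $F$ and $G$ are strictly causal filters. The filter $F$ approximates $F_0=1-(1-2z^P)^K$, and $G$ describes gain and settling errors in subtracting the integer part. Suppose $\|F-F_0\|\le\alpha$ and $\|G\|\le\alpha\le1/2$, in the $\ell^1$ norm of impulse responses. Eliminating $\lfloor y\rfloor$ gives

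$$
y=F_0x+(1-G)^{-1}\big[(F-F_0-G+GF_0)x+b+\xi\big].
$$

Since $\|F_0\|=3^K-1$, condition (2) holds with $\delta=2(3^K+1)\alpha$. The filtered noise has covariance at least $\sigma^2/4$ times the identity. In law, it is white noise of deviation $\sigma/2$ plus an independent Gaussian process, which can be counted among the offsets. So Theorem 1 applies.

If $\alpha=O(e^{-T/\tau})$ for a time constant $\tau$, a small target distance $\varepsilon$ is reached with

$$
T=\frac{\tau}{K+1-r}\Big[\ln\frac1\varepsilon+O\Big(\ln\ln\frac1{\varepsilon\sigma}\Big)\Big].\tag{14}
$$

By (13), a one-dimensional lane with a small uncalibrated gain error $e^{-T/\tau}$ needs $T\ge\tau[\ln(1/\varepsilon)-O(1)]$ for its PDF alone. Suppose $\sigma$ is at least a fixed power of $\varepsilon$. Then **the number of time constants per sample needed for a given PDF accuracy falls asymptotically by a factor $K$**. This gain is additional to that of interleaving.

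The second question concerns the carrier. Let $s$ be its unit-modulus complex envelope. For $|u|\le(rP-1)T$, the product $s(t+u)\overline{s(t)}$ depends on at most $rP$ consecutive samples, hence on at most $r$ per lane. After start-up, the autocorrelation at these lags differs from that of ideal random FM by at most

$$
2\delta^{K+1-r}\Lambda^C,
$$

for every modulation index. Without errors and with a uniform initial state, the two autocorrelations coincide up to lag $(PK-1)T$.

## Sample architecture

The smallest instance with the two-slot loop latency of [1] has $P=K=2$:

$$
x_n=\{4x_{n-2}-4x_{n-4}\}.
$$

It needs a four-sample delay line, one weighted difference and one eight-level fold, all shared by the two lanes. The next instance is

$$
x_n=\{6x_{n-2}-12x_{n-4}+8x_{n-6}\}.
$$

The table compares them with two one-dimensional lanes, omitting logarithmic factors.

| | One-dimensional lanes | $K=2$ | $K=3$ |
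|---|---|---|---|
| Ideal independence at all lags | none | pairs | triples |
| PDF error | at least of order $\delta$ | $\delta^2$ | $\delta^3$ |
| Joint law of two samples, worst lag | dependent even without errors | $\delta$ | $\delta^2$ |

In general the fold spans $3^K-1$ unit intervals, plus a margin for errors and noise, so small $K$ is the case of practical interest. Larger taps may also increase $\tau$, which must be weighed against (14) in a given technology.

The model excludes unequal fold steps and nonlinear distortion of the complete sum. Distortion in an output buffer is outside the loop and is not suppressed.

## Conclusions

An interleaved chaotic source has been described whose ideal samples are $K$-wise independent at all lags. Signal dependent memory errors, crosstalk and incomplete linear settling affect its PDF only at order $K$, up to logarithms. They affect the joint law of $r$ samples per lane at order $K+1-r$. These orders are optimal among $K$-tap sources with the same ideal independence.

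The bounds are asymptotic. The constant in (4) has not been optimized, and no circuit has been simulated or built. Determining the gain at the error levels of a specific CMOS process remains open.
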